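# A short proof of the entropy bound for small deviations of stable processes

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the theorem of Aurzada, Lifshits and Linde that bounds the small deviation function of a symmetric $\alpha$-stable vector by the $L_\infty$-entropy of its generating operator. The Gaussian theorem of Li and Linde, on which the original proof rests, is not assumed. Its place is taken by one covering inequality, obtained by projecting a point onto a convex set. No zero–one law, isoperimetric inequality or duality theorem for entropy is needed.

*Keywords:* Gaussian processes; metric entropy; metric projection; small deviations; stable processes

## 1. Introduction

Let $E$ be a real Banach space with closed unit ball $B_E$, and let $0<\alpha\le2$. We consider a symmetric $\alpha$-stable random vector $X$ in the dual space $E'$, taken with its weak-$*$ topology. A bounded operator $u:E\to L_\alpha(S,\sigma)$ *generates* $X$ if

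$$\mathbf E e^{\mathrm i\langle z,X\rangle}=e^{-\|uz\|_\alpha^\alpha},\qquad z\in E. \tag{1.1}$$

As usual, the law of the norm is understood to be determined by the finite-dimensional distributions:

$$\mathbb P(\|X\|_{E'}\le\varepsilon)=\inf_{F\subset B_E\text{ finite}}\mathbb P\Big(\max_{z\in F}|\langle z,X\rangle|\le\varepsilon\Big). \tag{1.2}$$

This is automatic if $E$ is separable, if $X$ is separably valued, or if its law is weak-$*$ Radon. The last remark of Section 4 shows that such a convention is indispensable.

The problem is to estimate the small deviation function

$$\phi(X,\varepsilon):=-\log\mathbb P(\|X\|_{E'}<\varepsilon)$$

through entropy numbers. Here $e_n(u)$ is the infimum of the radii for which $2^{n-1}$ balls suffice to cover $u(B_E)$. When $u$ takes values in $L_\infty(S,\sigma)$, we write $u_\infty$ for the operator with this target space.

The notation $f\preceq g$ stands for $\limsup f/g<\infty$, and $f\approx g$ for $f\preceq g\preceq f$. Throughout, $\tau>0$, and $L$ is slowly varying at infinity with $L(t^p)\approx L(t)$ for every $p>0$.

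The model result concerns Gaussian vectors. We recall it only for comparison.

**Proposition 1.1 (Kuelbs and Li (1993), Li and Linde (1999)).** *For $\alpha=2$,*

$$e_n(u)\preceq n^{-1/2-1/\tau}L(n)\quad\Longleftrightarrow\quad\phi(X,\varepsilon)\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau .$$

For $\alpha<2$, the natural analogue of "$\Leftarrow$" holds on the power–logarithmic scale, while that of "$\Rightarrow$" fails; see Li and Linde (2004) and Aurzada (2007). The missing implication is restored by measuring entropy in $L_\infty$, and this is the result we prove.

**Theorem 1.2 (Aurzada, Lifshits and Linde (2009), Theorem 1.3).** *Let $X$ be generated by $u:E\to L_\alpha(S,\sigma)$, where $0<\alpha\le2$ and $\sigma(S)<\infty$. If $u$ takes values in $L_\infty(S,\sigma)$ and*

$$e_n(u_\infty)\preceq n^{1/\alpha-1/\tau-1}L(n),$$

*then*

$$\phi(X,\varepsilon)\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau .$$

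The original proof represents $X$ as a mixture of Gaussian vectors in $E'$, using theorems of Tortrat and Sztencel. It estimates the entropy of the resulting random operator by Kühn's theorem on diagonal operators. A zero–one law, which invokes the duality theorem of Artstein, Milman and Szarek (2004), makes the constants non-random. The small deviation estimate itself is then supplied by Proposition 1.1, whose proof combines Gaussian isoperimetry, entropy duality and estimates for finite-rank approximation.

Recently, Mourtada (2026) characterized Gaussian small ball probabilities by covering numbers and local Gaussian widths, without regularity assumptions. His argument replaces isoperimetry by local widths, and his theorem could be substituted for Proposition 1.1. For the passage between coverings of a body and coverings by its polar, he too quotes the duality theorem.

We keep the Gaussian mixture, but only in finite dimension and on an event of probability at least $1/2$. We then prove the Gaussian estimate directly: a set carrying half of the Gaussian mass is covered by small balls through a one-step recursion (Lemma 3.1). The only quoted tools are the Laplace functional of a Poisson process, Dudley's bound for an expected supremum, and basic properties of regular variation.

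Several ideas are borrowed. The mixture is LePage's series, used in this context by Marcus and Pisier (1984) and Li and Linde (2004). Its factorization through $\ell_\infty$ is due to Aurzada, Lifshits and Linde (2009). The recursion adapts an argument of Tomczak-Jaegermann (1987) for covering the Euclidean ball; see Ledoux and Talagrand (1991), Section 3.3. Polars of truncated bodies occur in Section 3 of Artstein, Milman and Szarek (2004), and local widths play the same role here as in Mourtada (2026). The simplification comes from running the recursion on these polars themselves, which yields the small deviation estimate at once.

Section 2 contains the reduction to Gaussian vectors, Section 3 the Gaussian estimate, and Section 4 the proof of Theorem 1.2.

## 2. The Gaussian mixture and its entropy

We write $|\cdot|$ for a Hilbert norm and $N(T,r)$ for the least number of closed balls of radius $r$ covering a subset $T$ of a Hilbert space. Since centres can be projected, this number is the same in every closed subspace containing $T$.

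Let $u$ be as in Theorem 1.2. The case $\sigma(S)=0$ is trivial. Otherwise, replacing $\sigma$ by $\sigma/\sigma(S)$ and $u$ by $\sigma(S)^{1/\alpha}u$, we may assume that $\sigma(S)=1$. Fix a non-empty finite set $F\subset B_E$, and put

$$E_0:=\operatorname{span}F,\qquad A:=\operatorname{conv}(F\cup-F)\subset B_E .$$

**Lemma 2.1.** *There is a random linear map $v$ from $E_0$ into a Hilbert space, defined on a probability space $(\Delta,\mathbb Q)$, such that*

$$\mathbf E_{\mathbb Q}\,e^{-|vz|^2/2}=e^{-\|uz\|_\alpha^\alpha},\qquad z\in E_0. \tag{2.1}$$

*On an event $G$ with $\mathbb Q(G)\ge1/2$, the set $T:=v(A)$ lies in the centred ball of radius $c\|u_\infty\|$ and satisfies*

$$\log N\big(T,\,c\,n^{1/2-1/\alpha}\eta\big)\le cn\qquad\text{for all }n\ge1,\ \eta>e_n(u_\infty). \tag{2.2}$$

*The constant $c$ depends only on $\alpha$.*

**Proof.** For $\alpha=2$, take $v=\sqrt2\,u$ and use $\|\cdot\|_2\le\|\cdot\|_\infty$.

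Let $\alpha<2$. Choose representatives of the functions $uz$ that depend linearly on $z\in E_0$. After setting them to zero on one null set, we have $|(uz)(s)|\le\|uz\|_\infty$ for all $s$ and $z$. Indeed, it suffices to arrange this for a countable dense set of $z$.

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit-rate Poisson process, and let $(V_j)$ be an independent i.i.d. sequence with law $\sigma$. For measurable $f\ge0$, the Laplace functional is

$$\mathbf E_{\mathbb Q}\exp\Big(-\sum_jf(\Gamma_j,V_j)\Big)=\exp\Big(-\int_S\int_0^\infty\big(1-e^{-f(y,s)}\big)\,\mathrm dy\,\mathrm d\sigma(s)\Big);$$

see Kingman (1993). By scaling, there is $b=b(\alpha)>0$ such that

$$\int_0^\infty\big(1-e^{-b^2a^2y^{-2/\alpha}/2}\big)\,\mathrm dy=|a|^\alpha,\qquad a\in\mathbb R.$$

Hence (2.1) holds for

$$vz:=\big(b\,\Gamma_j^{-1/\alpha}(uz)(V_j)\big)_{j\ge1}.$$

Since $\Gamma_j/j\to1$, the variable $W:=\sup_jb\,(j/\Gamma_j)^{1/\alpha}$ is a.s. finite, and $v$ maps into $\ell_2$. Choose $c_1=c_1(\alpha)$ so that $G:=\{W\le c_1\}$ has probability at least $1/2$. On $G$,

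$$vz\in c_1\|uz\|_\infty\,\Pi\quad(z\in E_0),\qquad\text{where }\ \Pi:=\{x:|x_j|\le j^{-1/\alpha}\text{ for all }j\}.$$

The box $\Pi$ is bounded in $\ell_2$, which gives the bound on the radius of $T$. Moreover, $A$ splits into at most $2^{n-1}$ parts on each of which $\|uz-uz'\|_\infty\le2\eta$. Thus $T$ is covered by $2^{n-1}$ translates of $2c_1\eta\,\Pi$.

To cover $\Pi$, round the first $n$ coordinates towards zero to multiples of $n^{-1/\alpha}$, and replace the others by zero. The number of outcomes is at most

$$\prod_{j\le n}3(n/j)^{1/\alpha}=3^n(n^n/n!)^{1/\alpha}\le(3e^{1/\alpha})^n,$$

and the squared error is at most

$$n^{1-2/\alpha}+\sum_{j>n}j^{-2/\alpha}\le\frac{2}{2-\alpha}\,n^{1-2/\alpha}.$$

Combining the two coverings gives (2.2). □

For a non-empty compact symmetric convex set $T$ in a Euclidean space, define the seminorm

$$\|x\|_T:=\max_{t\in T}\langle x,t\rangle .$$

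Given $v$, let $g$ be a standard Gaussian vector in the finite-dimensional space $v(E_0)$. By (1.1) and (2.1), the vectors $(\langle g,vz\rangle)_{z\in F}$ and $(\langle z,X\rangle)_{z\in F}$ have the same characteristic function. Therefore, with $T=v(A)$,

$$\mathbb P\Big(\max_{z\in F}|\langle z,X\rangle|\le\varepsilon\Big)=\mathbf E_{\mathbb Q}\,\mathbb P(\|g\|_T\le\varepsilon\mid v). \tag{2.3}$$

## 3. A covering lemma and small deviations of Gaussian vectors

In this section, $T\subset\mathbb R^d$ is any non-empty compact symmetric convex set. For $\delta>0$, put

$$T_\delta:=\{t\in T:|t|\le\delta\},\qquad K:=\{x:\|x\|_T\le1\},\qquad K_\delta:=\{x:\|x\|_{T_\delta}\le1\}.$$

Let $M(\delta)$ be the least number of translates of $2K$ covering $K_\delta$. For large $\delta$ we have $K_\delta=K$, so $M(\delta)=1$.

**Lemma 3.1.** *For every $\delta>0$,*

$$M(\delta)\le N(T,\delta/4)\,M(2\delta).$$

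**Proof.** Let $x\in K_\delta$, and let $t$ be the point of $T$ nearest to $\delta^2x$. By convexity, $\langle\delta^2x-t,t'-t\rangle\le0$ for all $t'\in T$. So the maximum defining $\|x-\delta^{-2}t\|_T$ is attained at $t$, that is,

$$\|x-\delta^{-2}t\|_T=\langle x,t\rangle-|t|^2/\delta^2 .$$

If $|t|\le\delta$, then $\langle x,t\rangle\le1$. If $|t|>\delta$, then $\delta t/|t|\in T_\delta$, whence $\langle x,t\rangle\le|t|/\delta\le|t|^2/\delta^2$. In both cases, $x-\delta^{-2}t\in K$.

Let $Y$ be a $\delta/4$-net for $T$ with $N(T,\delta/4)$ points, and pick $y\in Y$ with $|t-y|\le\delta/4$. The vector $\delta^{-2}(t-y)$ has length at most $1/(4\delta)$, so it belongs to $\frac12K_{2\delta}$. We have shown that

$$K_\delta\subset\delta^{-2}Y+\tfrac12K_{2\delta}+K .$$

Consequently, $K_{2\delta}\subset Z+2K$ implies $K_\delta\subset\delta^{-2}Y+\frac12Z+2K$. □

We combine this with Dudley's inequality (Ledoux and Talagrand (1991), Theorem 11.17). It states that, for a standard Gaussian vector $g$ and a compact set $U\subset\mathbb R^d$,

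$$\mathbf E\max_{t\in U}\langle g,t\rangle\le\kappa\int_0^\infty\sqrt{\log N(U,r)}\,\mathrm dr, \tag{3.1}$$

where $\kappa$ is a universal constant.

**Proposition 3.2.** *Let $\Psi$ be non-increasing, with $\log N(T,r)\le\Psi(r)$ for all $r>0$. Then, for every $\delta>0$,*

$$\mathbb P\Big(\|g\|_T\le6\kappa\int_0^\delta\sqrt{\Psi(r)}\,\mathrm dr\Big)\ge\frac14\exp\Big(-2\int_{\delta/8}^\infty\frac{\Psi(r)}r\,\mathrm dr\Big).$$

**Proof.** We may assume that $T\ne\{0\}$, so that $m:=\mathbf E\|g\|_{T_\delta}>0$. By Markov's inequality, $\mathbb P(g\in2mK_\delta)\ge1/2$. Partition $2mK_\delta$ into $M(\delta)$ Borel sets $B_i$, each contained in a translate of $4mK$. If $g'$ is an independent copy of $g$, then $g-g'$ has the law of $\sqrt2\,g$. Hence, by the Cauchy–Schwarz inequality,

$$\mathbb P(\|g\|_T\le6m)\ge\mathbb P(\|g-g'\|_T\le8m)\ge\sum_i\mathbb P(g\in B_i)^2\ge\frac1{4M(\delta)}.$$

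Since $N(T_\delta,r)=1$ for $r\ge\delta$, inequality (3.1) gives $m\le\kappa\int_0^\delta\sqrt{\Psi(r)}\,\mathrm dr$. Finally, iterating Lemma 3.1 gives

$$\log M(\delta)\le\sum_{k\ge0}\Psi(2^{k-2}\delta)\le\frac1{\log2}\int_{\delta/8}^\infty\frac{\Psi(r)}r\,\mathrm dr,$$

and $1/\log2<2$. □

## 4. Proof of the main result

It remains to evaluate the two integrals. We use the following facts from Bingham, Goldie and Teugels (1987), Sections 1.5 and 2.0.

(a) If $f$ is locally bounded on $[x_0,\infty)$ and regularly varying of index $\rho>0$, then $y\mapsto\inf\{x\ge x_0:f(x)>y\}$ is regularly varying of index $1/\rho$.

(b) (Karamata's theorem.) Let $h$ be locally bounded on $(0,R]$ and regularly varying at zero of index $\rho$. As $\delta\to0$, we have $\int_0^\delta h\approx\delta h(\delta)$ if $\rho>-1$, and $\int_\delta^Rh\approx\delta h(\delta)$ if $\rho<-1$.

(c) If $\ell$ is positive and measurable, and $\ell(px)\approx\ell(x)$ as $x\to\infty$ for each $p>0$, then this relation is uniform for $p$ in compact subsets of $(0,\infty)$.

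**Proof of Theorem 1.2.** Fix $F$, and let $T$ and $G$ be as in Lemma 2.1. All constants and thresholds below are non-random and independent of $F$.

By the hypothesis and (2.2), there are $C_1$ and $n_0$ such that, on $G$,

$$\log N(T,\delta_n)\le cn\quad(n\ge n_0),\qquad\text{where }\ \delta_n:=C_1n^{-1/2-1/\tau}L(n).$$

Fix $R>c\|u_\infty\|$ and define the non-increasing function

$$\Psi(r):=\begin{cases}c\,\min\{n\ge n_0:\delta_n<r\},&0<r<R,\\0,&r\ge R.\end{cases}$$

Then $\Psi(2\delta_n)\le cn$, and on $G$ we have $\log N(T,r)\le\Psi(r)$ for all $r>0$.

By (a), applied to $f(x)=1/\delta_{\lfloor x\rfloor}$, the function $\Psi$ is regularly varying at zero with index $-(1/2+1/\tau)^{-1}\in(-2,0)$. Thus (b) gives

$$\int_0^{2\delta_n}\sqrt{\Psi(r)}\,\mathrm dr\preceq\delta_n\sqrt n\approx n^{-1/\tau}L(n),\qquad\int_{\delta_n/4}^\infty\frac{\Psi(r)}r\,\mathrm dr\approx\Psi(2\delta_n)\preceq n .$$

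Apply Proposition 3.2 on $G$ with $\delta=2\delta_n$, and insert the result in (2.3). Since $\mathbb Q(G)\ge1/2$, there are $C$ and $n_1$ such that

$$\mathbb P\Big(\max_{z\in F}|\langle z,X\rangle|\le Cn^{-1/\tau}L(n)\Big)\ge e^{-Cn},\qquad n\ge n_1.$$

Taking the infimum over $F$, we obtain from (1.2) that

$$\mathbb P\big(\|X\|_{E'}\le Cn^{-1/\tau}L(n)\big)\ge e^{-Cn},\qquad n\ge n_1. \tag{4.1}$$

Finally, we choose $n$ in terms of $\varepsilon$. By (c), applied to $\ell(x)=L(e^x)$, there is $C'$ such that $L(t^p)\le C'L(t)$ for all large $t$ and all $p\in[\tau/2,2\tau]$. Put

$$n:=\big\lceil(2CC')^\tau\,\varepsilon^{-\tau}L(1/\varepsilon)^\tau\big\rceil .$$

Then $\log n/\log(1/\varepsilon)\to\tau$ as $\varepsilon\to0$. For small $\varepsilon$ we therefore have $L(n)\le C'L(1/\varepsilon)$, and the radius in (4.1) is at most $\varepsilon/2$. Hence

$$\phi(X,\varepsilon)\le Cn\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau .\qquad\square$$

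**Remark.** The condition $L(t^p)\approx L(t)$ entered only in the last paragraph, so (4.1) holds for every slowly varying $L$. Also, for $\alpha=2$, Lemma 2.1 is valid with $u$ in place of $u_\infty$ and for any measure $\sigma$. The same argument therefore proves the implication "$\Rightarrow$" of Proposition 1.1.

**Remark.** For arbitrary weak-$*$ Borel laws, without a convention such as (1.2), the theorem would fail even for $u=0$. Let $E=C[0,\omega_1]$, and let $\xi$ be distributed according to the Dieudonné measure on $[0,\omega_1)$. Define $\langle z,X\rangle:=z(\xi)-z(\omega_1)$. Every $z\in E$ is eventually constant, so (1.1) holds with $u=0$, although $\|X\|_{E'}=2$.
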